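# A short proof of the classification of σ-elementary rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Swartz–Werner classification of σ-elementary rings with identity, including all the formulas for their covering numbers. The proof examines how a minimal cover meets one coset of a minimal ideal. It assumes no earlier classification or computation of covering numbers. It also shows that two families must be added to the original list.

## 1. Introduction

Rings are associative with identity, but subrings need not contain an identity. A *cover* of a ring $R$ is a family of proper subrings whose union is $R$. Let $\sigma(R)$ be the least size of a finite cover, or $\infty$ if there is none. Covers lift from quotients, so $\sigma(R)\le\sigma(R/I)$. The ring $R$ is *σ-elementary* if $\sigma(R)$ is finite and this inequality is strict for every nonzero ideal $I$.

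Let $\omega(e)$ be the number of distinct primes dividing $e$. For a prime power $q=p^e$, put $\tau(q)=p$ and $\nu(q)=1$ if $e=1$. If $e>1$, let $\tau(q)-1$ be the number of monic irreducible polynomials of degree $e$ over $\mathbb F_p$, and put $\nu(q)=\omega(e)$. Thus $\nu(q)$ counts the maximal subrings of $\mathbb F_q$. For $n\ge2$, let $a$ be the least prime divisor of $n$.

Write $[h,w,\beta]$ for the block matrix $\left(\begin{smallmatrix}h&w\\0&\beta\end{smallmatrix}\right)$. If $\mathbb F_q$ is the compositum of $\mathbb F_{q_1}$ and $\mathbb F_{q_2}$, write $q=q_1^d$ and put
$$A(n,q_1,q_2)=\{[h,w,\beta]: h\in M_n(q_1),\ w\in\mathbb F_q^n,\ \beta\in\mathbb F_{q_2}\}.$$
For an automorphism $\theta$ of $\mathbb F_q$, put
$$D(q,\theta)=\{[h,w,\theta(h)]:h,w\in\mathbb F_q\}.$$

**Theorem.** *Up to isomorphism, the σ-elementary rings and their covering numbers are exactly the following.*

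1. *The product $\mathbb F_q^{\tau(q)}$, where $q=p^e$, with $\sigma=\tau(q)\nu(q)+e\binom{\tau(q)}2$.*
2. *The ring $\mathbb F_q[x,y]/(x,y)^2=\mathbb F_q(+)\mathbb F_q^2$, with $\sigma=q+1$.*
3. *The ring $M_n(q)$, where $n\ge2$, with*
$$\sigma=\frac1a\prod_{0<k<n,\ a\nmid k}(q^n-q^k)+\sum_{0<k\le n/2,\ a\nmid k}\binom nk_q.$$
4. *The following noncommutative, nonsemisimple rings:*
   - *(i) $A(1,q_1,q_2)$, where $(q_1,q_2)\ne(2,2),(4,4)$, with $\sigma=q+1$;*
   - *(ii) $A(n,q_1,q_2)$ and its opposite ring, where $n\ge3$, $d<n-n/a$ and $(n,q_1)\neq(3,2)$, with $\sigma=q^n+\binom nd_{q_1}+\omega(d)$;*
   - *(iii) $D(q,\theta)$, where $\theta\ne1$, with $\sigma=q+1$.*

### Previous work

Apart from the correction below, this is the main theorem of Swartz and Werner [12, Theorem 1.3]. Theirs is the only proof I know, and it rests on several papers:

- Werner [13] found the formulas in (1) and (2).
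- Lucchini–Maróti [6] and Crestani [3] found the formula in (3).
- Peruginelli and Werner [8] treated semisimple rings and their maximal subrings.
- Swartz and Werner treated commutative rings and the general reductions in [10], and the rings $A(n,q_1,q_2)$ in [11].

### A necessary correction

The statement in [12] (I refer to the arXiv text) omits (4)(iii) and the opposite rings in (4)(ii). It is false without them.

For $\theta\ne1$, the finite ring $D(q,\theta)$ is noncommutative, so it has a cover. Its proper quotients $\mathbb F_q$ and $0$ have none, so it is σ-elementary. It is local, so it is not any $A(n,q_1,q_2)$. It is missed because [12] identifies a tensor product of finite fields with their compositum. The case $q=9$, with $\sigma=10$, already occurs in a computation of Cohen [2].

For $n\ge2$, the ring $A(n,q_1,q_2)$ acts on its radical through a matrix ring on the left and a field on the right. Its opposite is therefore not of the same form.

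The parameter restrictions and formulas of [12, Theorem 1.3] are unaffected, and so is the resulting set of covering numbers.

### What is new

Section 3 derives the list of rings from one observation about cosets, treating commutative and noncommutative rings together. It replaces Sections 3–6 of [12] and the classifications imported there from [8, 10]. It needs no reduction to prime characteristic or square-zero radical, no Wedderburn–Malcev theorem, and no Peirce decomposition of the radical.

Section 4 obtains the formulas in (3) and (4)(ii) from one averaging lemma, without the classification of maximal subrings of matrix rings.

Several ideas are borrowed. The treatment of a minimal ideal in the radical is modelled on that of abelian minimal normal subgroups by Tomkinson [9] and Detomi–Lucchini [4]. The explicit covers come from [6, 11, 13]. The test matrices of Section 4 adapt the Singer-cycle elements of [1, 3, 6, 11].

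Beyond textbook algebra, we quote only two results, both used to show that a σ-elementary ring is finite.

- **Neumann [7].** If a group is a union of finitely many subgroups, those of infinite index may be omitted.
- **Lewin [5].** A subring of finite index contains a two-sided ideal of the whole ring that has finite index.

## 2. Preliminaries

All rings in this section are finite, so a cover of least size may be chosen to consist of maximal subrings. A *generator* of a ring is an element lying in no proper subring. A ring has a cover exactly when it has no generator. In particular, $\sigma(R)\le|R|$ if $R$ is noncommutative. A *complement* of an ideal $V$ of $R$ is a subring $M$ with $R=M\oplus V$ additively.

The first two lemmas are standard; see [13] and [2].

**Lemma 1.** *If $\mathcal C$ covers $R$ and $M$ is a maximal subring with $\sigma(M)>|\mathcal C|$, then $M\in\mathcal C$.*

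*Proof.* Otherwise the subrings $M\cap T$, for $T\in\mathcal C$, are proper in $M$ and cover it. ∎

**Lemma 2 (Goursat).** *A maximal subring $M$ of $X\times Y$ has the form $T\times Y$ or $X\times T$, or is the inverse image of the graph of an isomorphism between nonzero quotients of $X$ and $Y$. If $X$ and $Y$ have no common simple quotient, then $\sigma(X\times Y)=\min(\sigma(X),\sigma(Y))$.*

*Proof.* If a projection of $M$ is not onto, maximality gives one of the first two forms. Otherwise $M\cap X$ and $M\cap Y$ are proper ideals of $X$ and $Y$, and modulo these $M$ is the graph of an isomorphism. Finally, subrings $T_i\times Y$ and $X\times T'_j$ cover $X\times Y$ only if the $T_i$ cover $X$ or the $T'_j$ cover $Y$. ∎

### Products of fields

Let $q=p^e$, $\tau=\tau(q)$ and $\nu=\nu(q)$. The generators of $\mathbb F_q$ are nonzero and form $\tau-1$ Galois orbits, each of size $e$.

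In $\mathbb F_q^t$ there are $t\nu$ subrings defined by a condition $x_i\in L$, with $L$ a maximal subring of $\mathbb F_q$. There are also $e\binom t2$ *diagonals*, defined by $x_j=\theta(x_i)$ with $i<j$ and $\theta$ an automorphism. All these subrings are distinct and maximal.

**Lemma 3.** *A product of fields of characteristic $p$ in which each $\mathbb F_r$ occurs fewer than $\tau(r)$ times has a generator. Moreover,*
$$\sigma(\mathbb F_q^\tau)=\tau\nu+e\binom\tau2\le q^2.$$

*Proof.* For the first claim, choose generators of the factors with distinct minimal polynomials over $\mathbb F_p$ and apply the Chinese remainder theorem. No constant terms are needed, since none of these polynomials is $x$.

An element of $\mathbb F_q^\tau$ has a coordinate that is not a generator, or has two Galois-conjugate coordinates. So the subrings listed above form a cover. Each has a generator by the first claim, so each lies in every cover by Lemma 1. The inequality follows from $\tau\le q$, $\nu\le e\le q/2$ and $e(\tau-1)\le q$. ∎

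### Triangular rings

Let $A$ be $A(n,q_1,q_2)$, or $D(q,\theta)$ with $\theta\ne1$ and $n=1$. Its radical is $V=\{[0,w,0]\}$. For $v\in\mathbb F_q^n$, the elements of $A$ commuting with $[1,v,0]$ and with $[0,v,0]$ form, respectively, the subrings
$$C_v=\{[h,w,\beta]\in A:w=hv-v\beta\},\qquad Z_v=\{[h,w,\beta]\in A:hv=v\beta\}.$$
For $v\ne0$ the subring $Z_v$ is proper. Hence the $C_v$ are $q^n$ distinct complements of $V$.

The $C_v$ cover the coset $[h,0,\beta]+V$ exactly when $v\mapsto hv-v\beta$ is onto, that is, when $\beta$ is not an eigenvalue of $h$. Every other coset lies in some $Z_v$ with $v\neq0$. Since $Z_v$ depends only on the line $\mathbb F_qv$,
$$\sigma(A)\le q^n+\frac{q^n-1}{q-1}<2q^n.\tag{2.1}$$

## 3. The classification

Let $R$ be σ-elementary. By the results of Neumann and Lewin, the members of a cover of least size contain a common ideal $I$ of finite index. The cover descends to $R/I$, so $I=0$ and $R$ is finite.

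Let $J$ be the Jacobson radical, and fix a cover $\mathcal C$ by $\sigma(R)$ maximal subrings. Our starting point is the following observation.

> (∗) For every nonzero ideal $V$, some coset of $V$ is covered by the members of $\mathcal C$ that do not contain $V$.

Indeed, the union of the members containing $V$ is a union of cosets of $V$. It is not all of $R$, because $\sigma(R/V)>|\mathcal C|$.

We apply (∗) to the two kinds of minimal ideal.

**Lemma 4.** *Suppose $R=S\times B$ with $S$ simple. If $S$ is noncommutative, then $R=S$. If $S=\mathbb F_q$, then $R$ maps onto $\mathbb F_q^{\tau(q)}$.*

*Proof.* Let $S\times\{b\}$ be the coset given by (∗). By Lemma 2, a member of $\mathcal C$ not containing $S$ is either $T\times B$ or the graph of a surjective homomorphism $\phi:B\to S$. So $S$ is a union of at most $\sigma(R)$ sets, each a proper subring $T$ or a single point $\phi(b)$.

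If $S$ is noncommutative, each point lies in a proper subring. Thus $\sigma(S)\le\sigma(R)$, and $B=0$.

If $S=\mathbb F_q$, every generator is one of the points $\phi(b)$. Two surjections with the same kernel differ by an automorphism of $S$. So $B$ has at least $\tau(q)-1$ maximal ideals with quotient $\mathbb F_q$, and the Chinese remainder theorem applies. ∎

**Lemma 5.** *Let $V\subseteq J$ be a minimal ideal. The maximal subrings not containing $V$ are exactly its complements. They all belong to $\mathcal C$, there are at least $|V|$ of them, and $\sigma(R)>|V|$.*

*Proof.* Since $J$ is nilpotent and $V$ is minimal, $JV=VJ=0$. If $T$ is a proper subring with $T+V=R$, then $T\cap V$ is an ideal of $R$ different from $V$, hence zero. This proves the first claim.

Complements are isomorphic to $R/V$, so they belong to $\mathcal C$ by Lemma 1. Each meets the coset in (∗) in one point, so there are at least $|V|$ of them. Finally, $|V|$ additive subgroups of index $|V|$ cannot cover $R$, since they all contain $0$. ∎

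### The case $J=0$

If $R$ is noncommutative, Lemma 4 gives $R\cong M_n(q)$.

Otherwise $R$ is a product of fields, all isomorphic by Lemma 2. So $R=\mathbb F_q^t$, with $t\ge\tau$ by Lemma 4. Every diagonal is isomorphic to the proper quotient $\mathbb F_q^{t-1}$, so it lies in $\mathcal C$ by Lemma 1. If $t>\tau$, then
$$\sigma(R)\ge e\binom{\tau+1}2=e\tau+e\binom\tau2\ge\sigma(\mathbb F_q^\tau),$$
which is impossible. Hence $t=\tau$, and we have (1).

### The case $J\ne0$

Choose a nonzero ideal $V\subseteq J$ of least order. It is a simple bimodule over the semisimple ring $R/J$, so its left and right annihilators $P$ and $Q$ in $R$ are maximal ideals. Write $R/P=M_n(q_1)$ and $R/Q=M_m(q_2)$.

The list in the Theorem is closed under taking opposite rings, since $A(1,q_1,q_2)^{\rm op}\cong A(1,q_2,q_1)$ and $D(q,\theta)^{\rm op}\cong D(q,\theta^{-1})$. We may therefore assume $n\ge m$.

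The centres of $R/P$ and $R/Q$ act on $V$ by bimodule endomorphisms. By Schur's lemma their images generate a field $\mathbb F_q$, the compositum. Then $V$ is a simple module over
$$M_n(q)\otimes_{\mathbb F_q}M_m(q)^{\rm op}\cong M_{nm}(q).$$
So $V$ is the space of $n\times m$ matrices over $\mathbb F_q$. The two actions are matrix multiplication, through embeddings of $\mathbb F_{q_1}$ and $\mathbb F_{q_2}$ in $\mathbb F_q$. If $m\ge2$, then
$$\sigma(R)\le\sigma(R/Q)\le|R/Q|\le|V|,$$
contrary to Lemma 5. Thus $m=1$ and $|V|=q^n$.

Take a complement $M$ of $V$ and put $K=M\cap P\cap Q$. This is an ideal of $M$ annihilating $V$ on both sides, so it is an ideal of $R$. As $V\subseteq P\cap Q$, we have
$$R/K=(M/K)\oplus V,\qquad M/K\cong R/(P\cap Q).$$
If $P\ne Q$, it follows that $R/K\cong A(n,q_1,q_2)$. If $P=Q$, then $n=1$ and $R/K\cong D(q,\theta)$, where $\theta$ compares the two embeddings and does not depend on $M$. There are three cases.

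**Case 1: $P=Q$ and $\theta=1$.** Here $R/K\cong\mathbb F_q[x]/(x^2)$, and $M/K$ is the set of solutions of $z^q=z$. So $K$ determines $M$. By Lemma 5 there is a second complement, and it gives an ideal $K'\ne K$ of the same order.

Since $P/K$ is a minimal ideal of $R/K$, we have $K+K'=P$. Thus $R/(K\cap K')$ is the fibre product of two copies of $\mathbb F_q[x]/(x^2)$ over $R/P=\mathbb F_q$. This is $\mathbb F_q[x,y]/(x,y)^2$, which is covered by the $q+1$ subrings $\mathbb F_q+U$ with $U$ a line in $\mathbb F_qx+\mathbb F_qy$. As $\sigma(R)>q$, we get $K\cap K'=0$ and $\sigma(R)=q+1$. This is (2).

**Case 2: $n=1$, and Case 1 does not hold.** By Lemma 5 and (2.1),
$$q+1\le\sigma(R)\le\sigma(R/K)\le q+1.$$
So $K=0$ and $\sigma(R)=q+1$. The rings $A(1,2,2)$ and $A(1,4,4)$ are excluded because their quotients $\mathbb F_2^2$ and $\mathbb F_4^2$ have covering numbers $3$ and $4$. This gives (4)(i) and (4)(iii).

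**Case 3: $n\ge2$.** We show that $K=0$. The inverse images of the subrings $C_v$ of $R/K$ are $|V|$ complements of $V$. They all contain $K$, and they belong to $\mathcal C$.

If $K\cap J$ contained a minimal ideal $W$ of $R$, its complements would give at least $|W|\ge|V|$ further members of $\mathcal C$. This contradicts (2.1), so $K\cap J=0$. Hence $K$ embeds as an ideal of $R/J$. It is therefore semisimple with an identity of its own, and
$$R\cong K\times A(n,q_1,q_2).$$

Suppose $K\ne0$. By Lemma 2 the two factors have a common simple quotient $S$, which is a direct factor of $K$ and so of $R$. By Lemma 4, $S$ is a field, necessarily $\mathbb F_{q_2}$, and $R$ maps onto $\mathbb F_{q_2}^{\tau(q_2)}$. Lemma 3 gives $\sigma(R)\le q_2^2\le|V|$, contrary to Lemma 5. Therefore $R\cong A(n,q_1,q_2)$.

This determines the structure of $R$. It remains to prove the numerical assertions in (3) and (4)(ii), and the converse.

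## 4. The two remaining formulas

Fix $F=\mathbb F_r$ and $n\ge2$, and identify $F$ with the scalar matrices. In this section $\ell$ always denotes a prime divisor of $n$. An *$\ell$-field* is a field extension of $F$ of degree $\ell$ inside $M_n(F)$.

The group $GL_n(F)$ is transitive on the $k$-dimensional subspaces of $F^n$ and, by conjugation, on the $\ell$-fields. Their numbers are
$$G_k=\binom nk_r,\qquad N_\ell=\frac{|GL_n(r)|}{\ell\,|GL_{n/\ell}(r^\ell)|}=\frac1\ell\prod_{0<k<n,\ \ell\nmid k}(r^n-r^k).$$
Since $\prod_{j\ge1}(1-r^{-j})>1/4$, we have
$$G_k<4r^{n^2/4},\qquad \frac{r^{n(n-n/\ell)}}{4\ell}<N_\ell<\frac{r^{n(n-n/\ell)}}{\ell}.\tag{4.1}$$

### An averaging lemma

**Lemma 6.** *A proper subring $T$ of $M_n(F)$ that contains a nonzero $F$-subspace of $M_n(F)$ either stabilises a nonzero proper subspace of $F^n$ or centralises an $\ell$-field for some $\ell$.*

*Proof.* The set $\{x:Fx\subseteq T\}$ is a nonzero ideal of the $F$-span $FT$, and it lies in $T$. Since $M_n(F)$ is simple, $FT\ne M_n(F)$.

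Suppose $FT$ acts irreducibly. By Schur's lemma and Wedderburn's theorem, its centraliser is a field $E\supseteq F$. By the density theorem $FT=\operatorname{End}_E(F^n)$. So $E\ne F$, and $E$ contains an $\ell$-field. ∎

Given a family $\mathcal T$ of proper subrings, *label* each member to which Lemma 6 applies by one such subspace or field. Let $s_k$ count the members labelled by a subspace of dimension $k$ or $n-k$. Let $c_\ell$ count those labelled by an $\ell$-field.

For $1\le k\le n$, a *test matrix of type $k$* is the matrix of multiplication by $h$ on the $n$-dimensional $F$-algebra $H$ given below.

| Type | $H$ | $h$ |
|---|---|---|
| $k=n$ | $\mathbb F_{r^n}$ | a generator |
| $k=n/2$ | $\mathbb F_{r^k}[x]/(x^2)$ | $\gamma+x$, with $\gamma$ a generator of $\mathbb F_{r^k}$ |
| other $k$ | $\mathbb F_{r^k}\times\mathbb F_{r^{n-k}}$ | $(\beta,\gamma)$, with $\beta$ any element of degree $k$ over $F$ and $\gamma$ a generator of $\mathbb F_{r^{n-k}}$ |

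**Lemma 7.** *If $\mathcal T$ covers all conjugates of a test matrix of type $k$, then*
$$1\le\sum_\ell\frac{c_\ell}{N_\ell}\quad\text{if }k=n,\qquad\quad 1\le\frac{s_k}{G_k}+\sum_{\ell\mid k}\frac{\ell c_\ell}{N_\ell}\quad\text{if }k<n.$$

*Proof.* In the first two rows $h$ generates the ring $H$; for the second, note that $h^{r^k}=\gamma$. In the third row, let $f$ be the minimal polynomial of $\beta$ over the prime field. Then $f(\gamma)\neq0$, because $\beta$ and $\gamma$ have different degrees over $F$. So the elements $h^jf(h)$, for $j\ge1$, additively span $0\times\mathbb F_{r^{n-k}}$. Thus in all three rows, every member of $\mathcal T$ containing a conjugate of $h$ has a label.

In each row $H=F[h]$. The $h$-invariant subspaces are therefore the ideals of $H$, and the matrices commuting with $h$ are the elements of $H$.

If $k=n$, then $H$ has no nonzero proper ideal, and it has one $\ell$-field for each $\ell$.

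If $k<n$, then $H$ has one ideal of each dimension in the set $\{k,n-k\}$ and no other nonzero proper ideal. It has no $\ell$-field unless $\ell\mid k$. When $\ell\mid k$, it has one $\ell$-field in the second row. It has $\ell$ of them in the third row, namely the images of the $\ell^2$ embeddings of $\mathbb F_{r^\ell}$ over $F$.

By transitivity, a uniformly random conjugate of $h$ stabilises a given subspace of one of these dimensions with probability $1/G_k$. It centralises a given $\ell$-field with probability equal to the number of $\ell$-fields in $H$ divided by $N_\ell$. Now apply the union bound over the labels. ∎

### Matrix rings

Put $\Sigma=N_a+\sum_kG_k$, where the sum is over $0<k\le n/2$ with $a\nmid k$. We show that $\sigma(M_n(F))=\Sigma$, which is (3).

*Upper bound.* Suppose the characteristic polynomial of a matrix $h$ has an irreducible factor of degree $k$ with $a\nmid k$. Then $h$ has an invariant subspace of dimension $k$. So does its transpose, so $h$ also has one of dimension $n-k$.

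If there is no such factor, every residue field of $F[h]$ has degree divisible by $a$. The product of these fields embeds in $F[h]$ as the algebra generated by the semisimple part of $h$. So $h$ centralises an $a$-field.

Hence the stabilisers and centralisers of the $\Sigma$ subspaces and fields counted above cover $M_n(F)$.

*Lower bound.* We first check that
$$\Sigma\le r^{n(n-n/a)}.\tag{4.2}$$
For $n=2$ this reads $(r^2+r+2)/2\le r^2$. For $n=3$ we have $\Sigma<r^6/3+r^3<r^6$. For $n\ge4$, each nonzero subspace of dimension at most $n/2$ is spanned by at least two different $\lfloor n/2\rfloor$-tuples of vectors. So $\sum_kG_k\le\frac12r^{n^2/2}$, and (4.2) follows from (4.1).

If $\ell>a$, then $n/a-n/\ell\ge1$ and $r^n\ge2^{2\ell}\ge4\ell^2$. So (4.1) and (4.2) give $N_\ell>\ell\Sigma$.

Now let $\mathcal T$ be any cover. Multiply the inequality of Lemma 7 for type $n$ by $N_a$. For each $k$ occurring in $\Sigma$, multiply the inequality for type $k$ by $G_k$. Only the first of these involves $c_a$, so adding them gives
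$$\Sigma\le\sum_ks_k+c_a+\sum_{\ell>a}\frac{\ell\Sigma}{N_\ell}\,c_\ell\le|\mathcal T|.$$
This proves (3).

### The rings $A(n,q_1,q_2)$ with $n\ge2$

Let $A=A(n,q_1,q_2)$, with radical $V$. Take $r=q_1$ and put $L=\mathbb F_{q_2}$, so that $A/V=M_n(F)\times L$. Put $\mu=G_d+\omega(d)$.

We have $d=[L:F\cap L]$, and an element of $L$ has the same degree over $F$ as over $F\cap L$. For each prime $u\mid d$, let $L_u$ be the subfield with $[L:L_u]=u$. A generator of $L_u$ has degree $d/u$ over $F$. An element of $L$ outside all the $L_u$ has degree $d$.

*Upper bound.* Suppose $d<n$. If $[h,w,\beta]$ lies in no $C_v$, then $\beta$ is an eigenvalue of $h$. So either $\beta$ lies in some $L_u$, or $h$ stabilises some $d$-dimensional subspace of $F^n$. Each of these $\mu$ conditions defines a proper subring. Hence
$$\sigma(A)\le q^n+\mu.\tag{4.3}$$

*Lower bound.* Suppose $A$ is σ-elementary, and let $\mathcal C$ be as in Section 3. By Lemma 5, $r^{nd}<\sigma(A)\le\Sigma$. So (4.2) gives
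$$d<n-n/a.$$
In particular, $n\ge3$ and $d\ne n/2$.

Every complement of $V$ is some $C_v$. Indeed, its element $[1,v,0]$ above the central element $(1,0)$ of $A/V$ commutes with all its other elements. By Lemmas 5 and 2, $\mathcal C$ therefore consists of the $q^n$ subrings $C_v$ and the inverse images of some maximal subrings $T\times L$ and $M_n(F)\times L'$. These maximal subrings must cover every pair $(h,\beta)$ in which $\beta$ is an eigenvalue of $h$.

Let $\mathcal T$ be the family of those $T$ that occur, label it, and put
$$\eta=\sum_{\ell\mid d}\frac{\ell c_\ell}{N_\ell}.$$

A generator $\beta$ of $L$ lies in no $L'$. So $\mathcal T$ covers the conjugates of a test matrix $(\beta,\gamma)$ of type $d$, and Lemma 7 gives $s_d\ge(1-\eta)G_d$.

A generator of $L_u$ lies in no maximal subring of $L$ other than $L_u$. By the same reasoning, either $M_n(F)\times L_u$ occurs or $s_{d/u}\ge(1-\eta)G_{d/u}$. In either case the prime $u$ accounts for at least $1-\eta$ members of $\mathcal C$.

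No member has been counted twice. That would require two of the numbers $d$ and $d/u$, as $u$ varies, to sum to $n$. Since $d<n$, the only possibility is $d+d/u=n$. But then $u+1$ divides $n$ and $d=n-n/(u+1)\ge n-n/a$, a contradiction.

Adding the members labelled by fields, we obtain
$$\sigma(A)-q^n\ \ge\ (1-\eta)\mu+\sum_{\ell\mid d}c_\ell\ =\ \mu+\sum_{\ell\mid d}c_\ell\Bigl(1-\frac{\ell\mu}{N_\ell}\Bigr).$$
If $\ell\mid d$, then $d$ and $n-d$ are distinct positive multiples of $\ell$. So $n\ge3\ell$ and $r^{n^2/4}\ge4^{\ell^2}\ge32\ell^2$. By (4.1) and $\omega(d)<n\le G_d$,
$$N_\ell>\frac{r^{n^2/2}}{4\ell}\ge8\ell\,r^{n^2/4}>2\ell G_d\ge\ell\mu.$$
Thus $\sigma(A)\ge q^n+\mu$, and equality holds by (4.3).

Finally, $(n,q_1)=(3,2)$ would give $d=1$ and $\sigma(A)=8+7=\sigma(M_3(2))$. This is impossible for a σ-elementary ring. All the restrictions and the formula in (4)(ii) follow.

## 5. The converse

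We finish by checking that every listed ring is σ-elementary. Each has a finite cover. In (1), (2), (3) and (4)(iii), every nonzero proper quotient is $\mathbb F_q^t$ with $t<\tau(q)$, or $\mathbb F_q[x]/(x^2)$. These have generators, so they have no cover.

In $A=A(n,q_1,q_2)$, the radical $V$ is a minimal ideal, and no element outside $V$ annihilates $V$ on both sides. So every nonzero ideal contains $V$, and it suffices to prove $\sigma(A)<\sigma(A/V)$.

In (4)(i), Lemma 3 shows that $A/V$ has a generator unless $q_1=q_2$ and $\tau(q_1)=2$. At least half the elements of a finite field are generators. So $\tau(p^e)=2$ forces $p^e\le2e$, that is, $p^e\in\{2,4\}$. These are the excluded cases.

In (4)(ii), take $r=q_1$. By Lemma 2, $\sigma(A/V)=\Sigma>N_a$. If $r^n\ge8a$, then (4.1) and (2.1) give
$$N_a>\frac{r^{n(d+1)}}{4a}\ge2q^n>\sigma(A).$$
For $n\ge3$, the inequality $r^n\ge8a$ fails only when $(n,r)$ is $(3,2)$ or $(5,2)$. The first pair is excluded. For the second, $d\le3$, and (4.3) gives
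$$\sigma(A)\le2^{15}+155+1<64512=N_5.$$
Passing to the opposite ring preserves ideals and subrings, so the proof of the Theorem is complete. ∎

## References

1. J. R. Britnell, A. Evseev, R. M. Guralnick, P. E. Holmes and A. Maróti, *Sets of elements that pairwise generate a linear group*, J. Combin. Theory Ser. A 115 (2008), 442–465.
2. J. Cohen, *On rings as unions of four subrings*, arXiv:2008.03803.
3. E. Crestani, *Sets of elements that pairwise generate a matrix ring*, Comm. Algebra 40 (2012), 1570–1575.
4. E. Detomi and A. Lucchini, *On the structure of primitive $n$-sum groups*, Cubo 10 (2008), 195–210.
5. J. Lewin, *Subrings of finite index in finitely generated rings*, J. Algebra 5 (1967), 84–88.
6. A. Lucchini and A. Maróti, *Rings as the unions of proper subrings*, Algebr. Represent. Theory 15 (2012), 1035–1047. For the matrix formula see arXiv:1001.3984, Theorem 1.3.
7. B. H. Neumann, *Groups covered by permutable subsets*, J. London Math. Soc. 29 (1954), 236–248.
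8. G. Peruginelli and N. J. Werner, *Maximal subrings and covering numbers of finite semisimple rings*, Comm. Algebra 46 (2018), 4724–4738.
9. M. J. Tomkinson, *Groups as the union of proper subgroups*, Math. Scand. 81 (1997), 191–198.
10. E. Swartz and N. J. Werner, *Covering numbers of commutative rings*, J. Pure Appl. Algebra 225 (2021), 106622.
11. E. Swartz and N. J. Werner, *A new infinite family of σ-elementary rings*, arXiv:2211.10313.
12. E. Swartz and N. J. Werner, *The covering numbers of rings*, J. Algebra 639 (2024); arXiv:2112.01667.
13. N. J. Werner, *Covering numbers of finite rings*, Amer. Math. Monthly 122 (2015), 552–566.
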